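\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ah}{\hat A}
\newcommand{\cd}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Local estimates from pinching alone]{Local estimates for curvature flows\\ from pinching alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove interior noncollapsing and derivative estimates for embedded hypersurfaces moving by a concave function of their principal curvatures, assuming only that the curvature is pinched away from that of $\R^{n-1}\times S^1$. For speeds which are also inverse-concave, we prove an interior convexity estimate and an asymptotic Harnack inequality. The constants depend only on the speed and the pinching. It follows that every pinched embedded ancient solution of such a flow is convex and noncollapsed.
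\end{abstract}

\maketitle

The singularity theory of mean convex mean curvature flow rests on three facts: regions of high curvature are noncollapsed, their curvature varies slowly at its own scale, and they are almost convex \cite{HS,Wh,An12}. Local versions have been obtained from various additional data. Haslhofer and Kleiner \cite{HK} assume two-sided noncollapsing, and Brendle and Naff \cite{BN} propagate noncollapsing from the initial time. Langford \cite{La} dispenses with noncollapsing, but needs curvature and area bounds near the parabolic boundary; his estimates control derivatives of $(m+1)$-convex flows when $m<\frac{2(n-1)}{3}$. See also \cite{Ch}.

For fully nonlinear speeds there is no monotonicity formula, and less is known even for closed hypersurfaces. Convexity estimates hold for convex speeds \cite{ALM14} and for surfaces \cite{ALM15}, and local versions appear in \cite{LM}. Concave speeds preserve interior noncollapsing \cite{ALM13}, and convexity estimates are known for them in the two-convex case \cite{BH,LL} and for speeds close to the mean curvature \cite{Ly}. In general they produce a gradient term of the wrong sign. Inverse-concavity controls this term on convex hypersurfaces \cite{An07}, but not when the negative curvature is large (cf.\ \cite{SZ}).

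We will show that all three facts follow, locally, from a pointwise condition on the curvature. Let $n\ge2$, and let $\Gamma\subset\R^n$ be an open, convex, symmetric cone which contains the positive cone $\Gamma_+$ but not the point $(0,\dots,0,1)$. Let $f:\Gamma\to(0,\infty)$ be smooth, symmetric, one-homogeneous and concave, with $\pd_if>0$. It is \emph{inverse-concave} if $1/f(\kappa_1^{-1},\dots,\kappa_n^{-1})$ is concave on $\Gamma_+$. We consider the flow $\pd_tx=-F\nu$, where $F=f(\kappa_1,\dots,\kappa_n)$ and $\kappa_1\le\dots\le\kappa_n$.

Fix a closed cone $\Gamma_0$ with $\Gamma_0\setminus\{0\}\subset\Gamma$, and call a flow \emph{pinched} if $\kappa\in\Gamma_0\setminus\{0\}$ at every point. Write $P_r(x,t)=B_r(x)\times(t-r^2,t]$ and $P_r=P_r(0,0)$. A smooth flow is \emph{properly embedded} in $P_R$ if it is proper there and each $M_t$ bounds a relatively closed region $K_t\subset B_R$ with outward normal $\nu$. These regions decrease with time, since $F>0$.

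\begin{thm}[Local estimates]\label{thm:main}
Suppose that a flow is pinched and properly embedded in $P_R$. At each of its points in $P_{R/2}$ where $F\ge R^{-1}$,
\begin{enumerate}
\item[(i)] $K_t$ contains the tangent ball of radius $\alpha/F$, and
\item[(ii)] $|\cd^kA|\le C_kF^{k+1}$ for every $k$.
\end{enumerate}
If $f$ is inverse-concave and $\varepsilon>0$, then, at each of its points in $P_{R/2}$ where $F\ge C_\varepsilon R^{-1}$,
\begin{enumerate}
\item[(iii)] $\pd_tF+2\cd_VF+A(V,V)\ge-\varepsilon F(F^2+|V|^2)$ for all tangent vectors $V$.
\end{enumerate}
In particular, after increasing $C_\varepsilon$,
\[
\kappa_1\ge-\varepsilon F-C_\varepsilon R^{-1}\quad\text{in }P_{R/2}\,.
\]
The constants $\alpha>0$, $C_k$ and $C_\varepsilon$ depend only on $n$, $f$, $\Gamma_0$ and their subscripts.
\end{thm}

\begin{cor}\label{cor:ancient}
A pinched flow which is properly embedded in $\R^{n+1}\times(-\infty,0]$ is noncollapsed and sweeps out all of space. If $f$ is inverse-concave, then every $K_t$ is convex and the arrival time is concave.
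\end{cor}

\begin{rem}\mbox{}
\begin{itemize}
\item Nothing is assumed about area, entropy, noncollapsing, or the size of the curvature near the parabolic boundary.
\item All the hypotheses on $f$ hold for $(\sigma_k/\sigma_l)^{1/(k-l)}$ on the G\aa rding cone, where $0\le l<k$ and $k\ge2$ (see \cite{An07}). They also hold for the $k$-harmonic mean $\big(\sum_{i_1<\dots<i_k}(\kappa_{i_1}+\dots+\kappa_{i_k})^{-1}\big)^{-1}$ when $k\le n-1$. These speeds vanish on $\pd\Gamma$, so their closed solutions stay pinched \cite{An94}. Closed embedded solutions therefore satisfy $\kappa_1\ge-\varepsilon F-C_\varepsilon t^{-1/2}$.
\item Taking $f=H$ gives local derivative estimates for embedded, uniformly $(m+1)$-convex mean curvature flows for all $m\le n-2$. The grim reaper cylinder shows that (i) and (ii) fail when $m=n-1$. For $f=H$, compare Corollary \ref{cor:ancient} with \cite{LNZ}, which assumes finite entropy and polynomial curvature growth, and \cite{BLL}, which assumes convexity.
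\item Unlike \cite{La}, we assume embeddedness. Only Lemmas \ref{lem:half} and \ref{lem:vol} are proved for immersed flows.
\item The cutoff argument of Lemma \ref{lem:half} is in the spirit of \cite{EH}, and the use of compactness follows \cite{Wh,HK}. Lemma \ref{lem:w} is a shifted form of computations in \cite{An07,BG}. We also use the envelope method of \cite{ALL}, the regularization of \cite{LaLi}, and the link between Harnack inequalities and concavity of the arrival time \cite{BL}.
\end{itemize}
\end{rem}

We first prove (i) and (ii), by showing that high curvature must have swept out a definite region in the past. For (iii), we show that a blow-up limit which is far from convex at one scale is also far from convex at a larger scale. This turns out to be incompatible with the existence of a cylindrical blow-down.

Below, $c$ and $C$ are positive constants which, unless we say otherwise, depend only on $n$, $f$ and $\Gamma_0$. We regard $f$ also as a function $F$ of symmetric matrices, and set
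\[
\rho=F^{-1},\quad \Ah=\rho A,\quad a=\dot F(A),\quad q=\rho^2|\cd A|^2,
\]
\[
\D=\cd_t-a^{ij}\cd_i\cd_j,\qquad \LL=\D-2a(\cd\log F,\cd\,\cdot\,)\,.
\]
A subscript $a$ indicates contraction with $a$. By pinching, $\Ah$ lies in a compact set of matrices of rank at least two, $a$ is uniformly elliptic, and $c|A|\le F\le C_0H$. The standard evolution equations \cite{An94} are
\begin{equation}\label{eq:evol}
\D x=0,\quad \D\nu=|A|_a^2\nu,\quad \D F=|A|_a^2F,\quad \LL\Ah_{ij}=\ddot F_{\Ah}(\cd_i\Ah,\cd_j\Ah)\,.
\end{equation}
The Codazzi identity reads
\begin{equation}\label{eq:cod}
\cd_i\Ah_{jk}-\cd_j\Ah_{ik}=\Ah_{ik}\cd_j\log F-\Ah_{jk}\cd_i\log F\,.
\end{equation}
Since $\Ah$ has rank at least two, it gives $q\le C|\cd\Ah|^2$. By concavity, the bounded function $\Theta_0=|\Ah|^2+C\tr\Ah$ therefore satisfies $\LL\Theta_0\le-cq$. Young's inequality shows that, for any functions $\phi$ and $Q\ge q$ and all large $p$,
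\begin{equation}\label{eq:exp}
\LL\phi\le-cQ+C|\cd\phi|^2\quad\Longrightarrow\quad\D e^{p\phi}\le-cQe^{p\phi}\,.
\end{equation}

We use the following consequences of standard parabolic theory \cite{Li}.
\begin{enumerate}
\item[(R)] Suppose that $F\le C/r$ on $P_r(x,t)$, where $x\in M_t$. In a smaller cylinder the sheet through $(x,t)$ is a graph, on which $rF$ is uniformly H\"older continuous (Krylov--Safonov). If $rF(x,t)$ is small, then $rF$ is small on this graph (weak Harnack inequality). If $rF(x,t)\ge c$, then in a cylinder $P_{c'r}(x,t)$ the sheet has $F\ge\frac12F(x,t)$ and scale-invariant bounds on all derivatives of $A$ (Evans--Krylov and Schauder). In that case it sweeps out a volume of at least $c'r^{n+1}$.
\end{enumerate}

\subsection*{Propagation of curvature bounds}

\begin{lem}\label{lem:half}
There exists $c_1\in(0,\frac1{10})$ with the following property. If a pinched flow is proper in $P_1$, and $F\le1$ on $P_1\cap\{\ip xe\ge c_1\}$ for some unit vector $e$, then $F\le1/c_1$ on $P_{c_1}$.
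\end{lem}

\begin{proof}
Dilate by $r=1/(2c_1)$ and put $h=\frac12-\ip xe$, so that $F\le1/r$ where $h\le0$. Set
\[
\mu=\frac{F^2}{1+F^2}\qquad\text{and}\qquad T=|\cd h|^2=1-\ip\nu e^2\,.
\]
By \eqref{eq:evol}, $\D T\le-cF^2+CF^2T$ and $|\cd T|^2\le CF^2T$. Since $(1-\mu)F^2=\mu$, we obtain
\[
\D\log\mu\le C(\mu+q),\qquad \D\big((1-\mu)T\big)\le-c\mu+C(q+T)\,.
\]
Choose $b_1$ large and then $b_2$ larger. By \eqref{eq:exp}, the function
\[
G=\mu\exp\big(b_1(1-\mu)T+b_2e^{p\Theta_0}\big),
\]
which is comparable to $\mu$, satisfies
\[
\D\log G\le-\mu-q+CT,\qquad|\cd\log G|^2\le C(q+T)\,.
\]

Let $\psi=1-2r^{-2}(|x|^2-t)$, and consider a positive maximum of $Z=G\,(2-h_+)_+^N\,\psi_+^N$. If $h\le0$ there, then $Z\le C(N)r^{-2}$ by hypothesis. Otherwise $\cd Z=0$ gives
\[
\frac{N^2T}{(2-h)^2}\le C(q+T)+\frac{CN^2}{r^2\psi^2}\,.
\]
For large $N$ the term $CT$ can be absorbed on the left, and so
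\[
0\le\D\log Z\le-\mu-q+\frac{CNT}{(2-h)^2}+\frac{CN}{r^2\psi^2}\le-\mu+\frac{CN}{r^2\psi^2}\,.
\]
Fixing $N$, we have $Z\le Cr^{-2}$ in both cases. On $P_{1/2}$ we have $h\le1$ and $\psi\ge\frac12$, so $\mu\le Cr^{-2}$. Thus $F\le1$ there if $r$ is large.
\end{proof}

\begin{lem}\label{lem:vol}
There exists $c_2>0$ such that, if a pinched flow is proper in $P_r(y,t)$ and $F(y,t)\ge1/r$, then the volume $\iint F$ which it sweeps out in $P_r(y,t)$ is at least $c_2r^{n+1}$.
\end{lem}

\begin{proof}
Normalize $r=1$ and $(y,t)=(0,0)$, and let $\delta$ be a small constant. The smaller cylinders used below lie in a compact subset of $P_1$, where $F$ is bounded. So we may assume inductively that the lemma holds for them at scale $\delta$.

The set $B_{1/4}\times[-\frac34,-\frac12]$ contains at least $c\delta^{-n-2}$ disjoint cylinders $P_{3\delta}(z,s)$. If each $\overline{P_\delta(z,s)}$ contains a point with $F\ge1/\delta$, then the swept volume is at least $c\delta^{-n-2}\cdot c_2\delta^{n+1}$. This exceeds $c_2$ once we fix $\delta<c$.

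Otherwise, $F<1/\delta$ on one of the sets $\overline{P_\delta(z,s)}$. Let $\gamma(t)$ equal $z$ for $t\le s$ and then move linearly to reach $0$ at time $0$. Its speed is at most $\frac12$. Let $t_1>s$ be the first time at which $F\ge1/\delta$ at some point $x_1\in\overline{B_\delta(\gamma(t_1))}$. If there is no such time, apply (R) at the origin.

If there is, let $e$ point from $x_1$ to $\gamma(t_1)$. For a small constant $\theta$, the set $P_{\theta\delta}(x_1,t_1)\cap\{\ip{x-x_1}e\ge c_1\theta\delta\}$ lies in the tube $\{|x-\gamma(t)|\le\delta\}$, so $F\le1/\delta$ on it. By Lemma \ref{lem:half}, $F\le C/\delta$ on $P_{c\delta}(x_1,t_1)$, and we apply (R) at $(x_1,t_1)$. In either case the swept volume is bounded below by a constant independent of $c_2$, and we take $c_2$ to be this constant.
\end{proof}

\subsection*{Noncollapsing and derivative estimates}

From now on, all flows are pinched and properly embedded.

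\begin{lem}\label{lem:grow}
There exists $c_3\in(0,1)$ such that, if the flow is defined in $P_{2r}(y,t)$ and $F(y,t)\ge C/r$, then $B_{c_3r}(y)\subset K_{t-r^2}$.
\end{lem}

\begin{proof}
Normalize $r=1$ and $(y,t)=(0,0)$. Each point of space is swept at most once. So there is an interval $(t'-2\theta^2,t']\subset[-1,-\frac12]$ during which the volume swept in $B_{2\theta}$ is at most $C\theta^{n+3}$. Fix $\theta$ so that this is less than $c_2\theta^{n+1}$. By Lemma \ref{lem:vol}, $F<1/\theta$ on $M_{t'}\cap B_\theta$.

Choose $c_3\ll\theta'\ll\theta$ and suppose that $B_{c_3}\not\subset K_{-1}$. Since $0\in K_{t'}\subset K_{-1}$, some component $\Sigma$ of $M_{t'}\cap B_{\theta'}$ meets $B_{c_3}$. By the curvature bound, $\Sigma$ is a graph which lies in a slab $\{|\ip xe|<c_1\theta'\}$ and separates the two caps of $B_{\theta'}$ outside that slab.

The flow never meets $\Sigma$ after time $t'$. So its connected component in $P_{\theta'}$ through the origin misses one of the caps. Lemma \ref{lem:half}, applied to this component, gives $F(0,0)\le1/(c_1\theta')$.
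\end{proof}

\begin{prop}\label{prop:reg}
If the flow is defined in $P_R(x,t)$, where $x\in M_t$, then there exists $r\in[c\min\{\rho(x),R\},R/4]$ such that
\begin{equation}\label{eq:slow}
B_{c_3r/2}(x)\not\subset K_{t-r^2}\,.
\end{equation}
Moreover, $F\le C/r$ on $P_{c_3r/4}(x,t)$.
\end{prop}

\begin{proof}
Whenever $r\le R/4$ satisfies \eqref{eq:slow}, the bound on $F$ follows by applying Lemma \ref{lem:grow} at scale $3r/4$ to each point of $P_{c_3r/4}(x,t)$.

All sufficiently small radii satisfy \eqref{eq:slow}. Choose one, $r$, which exceeds half the supremum of all such radii in $(0,R/4]$. If $r>R/8$ we are done. Otherwise \eqref{eq:slow} fails for $2r$, and we claim that $rF(x,t)\ge c$.

Suppose that this fails along a sequence, and normalize $r=1$, $(x,t)=(0,0)$ and $\nu=e_{n+1}$. Then $B_{c_3}\subset K_{-4}$. By (R), $M_0$ contains the graph of a function $g$ on a fixed disc $D\subset B^n_{c_3/2}$, and $g\to0$ along the sequence. Fix a smooth function $b$ on $\overline D\times[-4,0]$ with
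\[
\pd_tb<C_0\Delta b,\qquad b(0,0)>0,\qquad b<0\ \text{ on }\pd D\times[-4,0]\,.
\]
For a small fixed $\delta$, consider the region $\{g\le x_{n+1}\le\delta b(\cdot,t)\}$, far along the sequence. At time $-4$ it lies in the interior of $K_{-4}$.

It cannot first meet $M_t$, for $t<0$, on the graph of $g$, which lies in $K_0$. Nor can it do so on the graph of $\delta b$, since there $F\le C_0H$ would give $\delta\pd_tb\ge C_0\delta\Delta b-O(\delta^3)$. So at time $0$ it lies in $K_0$. This is absurd, since it contains the points just above the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i) and (ii)]
Proposition \ref{prop:reg} and (R) give (ii). They also show that the sheet through $x$ is a graph with $H\ge c/\rho$ on a disc of radius $c\rho$, where $\rho=\rho(x)$.

Suppose that another sheet comes very close to $x$ on the inner side. The nearest such sheet has curvature at most $C/\rho$, so it is a nearly parallel graph, and it has the opposite orientation. Both sheets are mean convex. The positive difference $d$ of their heights therefore satisfies a uniformly elliptic inequality $\alpha^{ij}d_{ij}+\beta^id_i\le-c/\rho$, with $|\beta|\le C/\rho$, on a disc of radius $c\rho$. By the maximum principle, $d\ge c\rho$ at the centre. This proves (i).
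\end{proof}

\subsection*{Limits of the arrival time}

Consider a flow in $P_R$ which passes through $(0,0)$ with $F(0,0)\ge1$. Its truncated arrival time $v$ equals $t$ on $M_t$ and $0$ on $K_0$. By Lemma \ref{lem:grow}, $v$ is defined on $B_{cR}$ when $R$ is large.

We have $Dv=-\rho\nu$. With respect to the splitting $\nu^\perp\oplus\R\nu$,
\[
S\doteq-D^2v=\begin{pmatrix}\Ah&\sigma\\ \sigma^T&\sigma_0\end{pmatrix},\qquad\sigma=\cd\rho,\quad\sigma_0=\rho^3\pd_tF\,.
\]
Let $w$ denote the largest eigenvalue of $D^2v$. Evaluating $S$ on $V-F\nu$ shows that (iii) is the inequality $w\le\varepsilon$. For functions on $\R^{n+1}$ we have $\D=-a^{ij}D_iD_j$, where the sum is over tangential directions. In particular, $\D v=1$.

If $v(y)\le v(x)$, then \eqref{eq:slow} at $y$ and Lemma \ref{lem:grow} at $x$ give
\[
\min\{\rho(y),R\}\le C(\rho(x)+|x-y|)\,.
\]
Taking $x=0$, we see that $\rho(y)\le C(1+|y|)$ on $B_{cR}$. So (ii) gives $|D^2v|\le C$ there, wherever $v<0$. The displayed inequality then also holds when $v(y)>v(x)$: move from $x$ towards $y$ until the level $v(y)$ is first reached, and apply it at that point.

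Let $\U$ be the set of locally uniform limits of such functions $v$ as $R\to\infty$. For $v\in\U$, put $\Omega=\{v<0\}$ and $\rho=|Dv|$. Call $x\in\Omega$ \emph{regular} if $\rho(x)>0$. What we have proved gives the following properties.
\begin{enumerate}
\item[(a)] $v$ is locally $C^{1,1}$ in $\Omega$, with $|D^2v|\le C$. If $x$ is regular, then on
\[
U_x=\{y\in B_{c\rho(x)}(x):v(y)\le v(x)\}
\]
the level sets of $v$ form a smooth, pinched, graphical flow, with $|Dv-Dv(x)|\le\frac12\rho(x)$ and $|D^kv|\le C_k\rho(x)^{2-k}$.
\item[(b)] If $x$ is regular, then $\{v\ge v(x)\}$ contains the tangent ball at $x$ of radius $\alpha\rho(x)$.
\item[(c)] $\rho(y)\le C(\rho(x)+|x-y|)$ and $\rho(y)\le C(1+|y|)$ for $x,y\in\Omega$.
\item[(d)] If $v\ge t$ on $B_r(z)$, then $v\ge\min\{0,t+c(r^2-|\cdot-z|^2)\}$ there. This is the comparison with a shrinking sphere.
\end{enumerate}

The class $\U$ is compact and closed under blowing down. If $x_j$ is a regular point of $v_j\in\U$ and $\rho_j=\rho(x_j)$, then a subsequence of
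\[
\rho_j^{-2}\min\{v_j(x_j+\rho_j\,\cdot\,)-v_j(x_j),0\}
\]
converges to an element of $\U$. We call it a \emph{pointed limit}. Near the origin the convergence is smooth up to the level set $\{v=0\}$, so $w$ and similar quantities extend continuously to the origin.

If $w\le0$ at all regular points, then $v$ is concave. Indeed, $D^2v=0$ almost everywhere on the critical set, so $v$ is locally concave in $\Omega$, and $v$ attains its maximum at every point outside $\Omega$.

\subsection*{A subsolution at almost concave points}

From now on, $f$ is inverse-concave. Then $X\mapsto F(X^{-1})$ is convex on positive definite matrices.

We work at regular points of some $v\in\U$, and put $Q=q+\rho^4|\cd^2A|^2$. Differentiating the evolution equation for $A$ and using (a) gives
\[
\LL(\rho^2q)\le-c\rho^4|\cd^2A|^2+Cq\,.
\]
Adding a small multiple of $\rho^2q$ to $\Theta_0$, we obtain a bounded function $\Theta$ with
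\begin{equation}\label{eq:Theta}
\LL\Theta\le-cQ,\qquad|\cd\Theta|^2\le CQ\,.
\end{equation}

Let $\Cyl$ be the set of multiples of orthogonal projections on which $F=1$. Simons' identity gives $|\Ah\otimes\Ah^2-\Ah^2\otimes\Ah|\le C\rho\sqrt Q$. Also, $|\sigma|\le C\rho\sqrt Q$ and $\sigma_0=|\Ah|_a^2+O(\rho\sqrt Q)$. Hence
\begin{equation}\label{eq:simons}
\dist(\Ah,\Cyl)\to0\quad\text{and}\quad w_+\to0\qquad\text{as }\rho^2Q\to0\,.
\end{equation}
Let $e=e^\top+e_\nu\nu$ be a unit eigenvector of $D^2v$ for $w$. Then
\begin{equation}\label{eq:eig}
(\Ah+w)e^\top=-e_\nu\sigma,\qquad(\sigma_0+w)e_\nu=-\ip\sigma{e^\top}\,.
\end{equation}
So $|e_\nu|\le C\rho\sqrt Q$ when $w\ge0$. Let $B$ be the derivative of $\Ah$ in the direction $e$, taken with the connection induced on $\nu^\perp$ by projection.

\begin{lem}\label{lem:w}
If a smooth function $\varphi$ touches $w$ from above at a point where $0<w\le c$, then at that point
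\[
\LL\log\varphi\le C\big(|\cd\log\varphi|^2+|B|^2+|B|\sqrt Q+wQ\big)\,.
\]
Moreover, suppose that $v$ has constant derivative in each direction of a subspace $V$, and let $w_V$ be the largest eigenvalue of $D^2v$ on $V^\perp$. Then, where $|w_V|\le c$,
\[
\D w_V\le C(\rho^{-2}|w_V|+\rho^{-1}|\cd w_V|)
\]
in the viscosity sense.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_n$ diagonalize $\Ah$, and for matrices put $\ip YZ_a=\sum_ka_k\ip{Ye_k}{Ze_k}$. We first claim that, if $X\ge0$ and $|X-\Ah|\le C|w|$, then for every matrix $E$
\begin{multline}\label{eq:alg}
\ddot F(B,B)+\sup_Z\big(4\ip{B+E}Z_a-2\ip{XZ}Z_a\big)\\
\ge-C\big(|w||B|^2+|E||B|+|E|^2\big)\,.
\end{multline}
To see this, take $Z=(X+\tau)^{-1}B$ with $0<\tau\le c$, and put $g=\ip BZ_a\ge0$. The bracket equals $2g+2\tau|Z|_a^2+4\ip EZ_a$, which is at least $2g-C|E|^2/\tau$. Inverse-concavity at $X+\tau$ gives
\[
\ddot F(B,B)+2g\ge-C(|w|+\tau)(g+|B|^2)\,.
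\]
The left side is nonnegative if $g\ge C|B|^2$, so we may drop $g$ on the right. Optimizing in $\tau$ gives \eqref{eq:alg}.

Next we differentiate the equation $F(\Ah)=1$ twice in the fixed direction $e$. We have $\cd\varphi=\cd v_{ee}$, and hence
\[
\xi\doteq\pd_e\nu=-\frac w\rho e^\top,\qquad\eta\doteq(\pd_e^2\nu)^\top=-\frac{\cd\varphi}\rho+\frac{2we_\nu}\rho\,\xi\,.
\]
A parallel frame of $\nu^\perp$ along the line satisfies $e_k'=-\xi_k\nu$ and $e_k''=-\eta_k\nu-\xi_k\xi$. Writing $T=\pd_eS$, we obtain $B_{kl}=T_{kl}-\xi_k\sigma_l-\xi_l\sigma_k$ and
\begin{multline}\label{eq:vee}
a^{kl}D_kD_lv_{ee}=\ddot F(B,B)-4a(\xi,T\nu)+2\sigma_0a(\xi,\xi)\\
-2a(\eta,\sigma)-2a(\xi,\Ah\xi)\,.
\end{multline}

The matrix $S+\varphi I$ is nonnegative nearby and annihilates $e$ at our point. Evaluate it at $x+se_k$ on the vector $e+s\zeta$, and differentiate twice in $s$. Since $D^3v$ is symmetric, this gives
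\[
D_k^2\varphi\ge D_k^2v_{ee}-4T(e_k,\zeta)-4\varphi_k\ip e\zeta-2(S+w)(\zeta,\zeta)\,.
\]
Choose $\zeta=-Ze_k-\xi_k\nu$, multiply by $a_k$ and sum. The terms containing $T\nu$ and $\sigma_0$ cancel against those in \eqref{eq:vee}. The terms containing $Z$ form the bracket in \eqref{eq:alg}, with
\[
X=\Ah+w,\qquad Ee_k=\sigma_k\xi+\varphi_ke^\top\,.
\]
By \eqref{eq:eig}, the remaining terms are $\ddot F(B,B)$ and
\[
\frac2\rho a(\cd\varphi,\sigma)-\frac{6we_\nu}\rho a(\xi,\sigma)+4e_\nu a(\cd\varphi,\xi)\,.
\]
The first of these is the drift in $\LL$, because $\sigma/\rho=-\cd\log F$. Thus
\[
\LL\varphi\le C\big(|w||B|^2+|E||B|+|E|^2\big)+C|w||e_\nu|\Big(\frac{|w||\sigma|}{\rho^2}+\frac{|\cd\varphi|}\rho\Big)\,.
\]
The first assertion follows, since $|E|\le|\cd\varphi|+w|\sigma|/\rho$ and $|\sigma|+|e_\nu|\le C\rho\sqrt Q$.

For the second, replace $S+\varphi I$ by $S+\varphi\Pi$, where $\Pi$ is the projection onto $V^\perp$. This changes the blocks of $S+w$ by $O(|w|)$. The resulting errors are admissible, since $|B|+|\cd\varphi|\le C/\rho$.
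\end{proof}

Without strict inverse-concavity, the term $|B|^2$ has to be handled separately. Away from cylinders we use the next lemma.

\begin{lem}\label{lem:split}
If a pointed limit $v$ is concave and $Se=0$ at the origin, then $\pd_ev$ is constant on $\Omega$. In particular, $B=0$ at the origin.
\end{lem}

\begin{proof}
By concavity, all points of $\Omega$ are regular. The level sets bound convex regions other than slabs, so they are connected.

Let $V$ be the space of directions in which $v$ has constant derivative on $\Omega$, and suppose that $e\notin V$. Then $w_V\le0$ vanishes at the origin. By Lemma \ref{lem:w} and the strong maximum principle, $w_V\equiv0$ on $\Omega$.

On $\Omega$ we can write $v$ as a linear function on $V$ plus a concave function $g$ on $V^\perp$. If the linear function is zero, let $O=\{g<0\}$. Otherwise the level sets translate, $g$ is defined and smooth on all of $V^\perp$, and we let $O=V^\perp$. In both cases $\det D^2g=0$ on $O$, and $V^\perp\setminus O$ is closed and convex.

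Take $y\in\Omega$, and let $E$ be the convex set on which $g$ agrees with its tangent plane at $\Pi y\in O$. Suppose that $E$ is compact. Then it has an exposed point in $O$. An open set of slopes then gives supporting planes which touch only near this point. So $Dg(O)$ has interior points, contrary to Sard's theorem.

Therefore $E$ contains a ray from $\Pi y$, with direction $e'\in V^\perp$. By concavity, $\pd_{e'}v$ attains its minimum over $\Omega$ at $y$. Since $\LL\pd_{e'}v=0$, it is constant on $\{v\le v(y)\}$. Letting $v(y)\to0$ produces a unit vector in $V\cap V^\perp$, a contradiction.
\end{proof}

\begin{prop}\label{prop:W}
There exist $\varepsilon_0>0$, $p>1$ and a bounded scale-invariant function $\Psi$ such that $W=(w_+e^\Psi)^p$ has the following property. If $w(x)>0$, and $w\le\varepsilon_0$ at all regular points where $\rho\ge\varepsilon_0\rho(x)$, then $\D W\le-cWQ$ at $x$ in the viscosity sense.
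\end{prop}

\begin{proof}
The function $Y=\dist(\Ah,\Cyl)^2$ is smooth where it is small. Let $\cd^\flat\Ah$ be the part of $\cd\Ah$ which is block diagonal with respect to the kernel and range of the nearest matrix in $\Cyl$. This is the part normal to $\Cyl$, so \eqref{eq:evol} gives
\[
\LL Y\le-c|\cd^\flat\Ah|^2+C\sqrt Y\,Q,\qquad|\cd Y|^2\le CYQ\,.
\]
We claim that, for any $\eta>0$, if $\varepsilon_0$ is small enough then at $x$
\begin{equation}\label{eq:dich}
\text{either}\quad|B|^2\le\eta Q,\quad\text{or}\quad Y\le\eta\ \text{ and }\ |B|^2\le C|\cd^\flat\Ah|^2+\eta Q\,.
\end{equation}

Suppose first that $\rho^2Q\le q_0$, where $q_0=q_0(\eta)$ is small. Then $Y\le\eta$ by \eqref{eq:simons}. Write $B=\cd_{e^\top}\Ah-e_\nu\rho\cd_t\Ah$. The second term is $O(\sqrt{q_0Q})$. By \eqref{eq:eig}, $e^\top$ is close to a vector $e_0$ in the kernel. For $k$ in the kernel and $l$ in the range, \eqref{eq:cod} gives
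\[
(\cd_{e_0}\Ah)(k,l)=(\cd_l\Ah)(e_0,k)+O(\sqrt{YQ})\,,
\]
and the first term on the right is a component of $\cd^\flat\Ah$. So the second alternative holds.

Suppose next that $\rho^2Q\ge q_0$. Along any sequence with $\varepsilon_0\to0$, pointed limits are concave and have $w=0$ at the origin. So $\rho|B|\to0$ by Lemma \ref{lem:split}, and the first alternative holds.

Now let $\Psi=\delta\Theta+\chi(Y)$, where $\chi'\ge0$ is supported near zero. Let $\varphi$ touch $w$ from above at $x$, and put $\phi=\log\varphi+\Psi$. Fix $\delta$ small. For $\varepsilon_0\ll\delta$, Lemma \ref{lem:w} and \eqref{eq:Theta} give
\begin{multline*}
\LL\phi\le-c\delta Q+C|\cd\phi|^2+C\delta^{-1}|B|^2-c\chi'|\cd^\flat\Ah|^2\\
+C\big(\chi'\sqrt Y+Y|\chi''|+Y\chi'^2\big)Q\,.
\end{multline*}
Choose $\chi'$ to equal a large multiple of $\delta^{-1}$ on $[0,\eta]$, and to decrease to zero linearly in $\log Y$, up to smoothing. If $\eta$ is small, this can be done with the last bracket much smaller than $\delta$. Taking also $\eta\ll\delta^2$, we obtain $\LL\phi\le-cQ+C|\cd\phi|^2$ from \eqref{eq:dich}. Now apply \eqref{eq:exp}.
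\end{proof}

\begin{cor}\label{cor:small}
If $v\in\U$ has $w\le\varepsilon_0$ at all regular points, then $v$ is concave.
\end{cor}

\begin{proof}
Suppose that $m=\sup W>0$. By \eqref{eq:simons}, $\D W\le-c(m)\rho^{-2}$ wherever $W\ge m/2$. Take $\beta\ll c(m)$, and choose $x$ with $m-W(x)\ll\beta$. Then $W-\beta|\cdot-x|^2/\rho(x)^2$ attains its maximum over $\overline{U_x}$ away from the parabolic boundary, at a point where it is a strict subsolution. This is impossible.
\end{proof}

\subsection*{Decay at low curvature}

In this part and the next we assume that $v\in\U$ satisfies
\begin{equation}\label{eq:low}
w\le\varepsilon_0\quad\text{wherever }\rho>2\,.
\end{equation}

\begin{lem}\label{lem:decay}
For every $N$, we have $w\le\rho^{-N}$ wherever $\rho$ is sufficiently large.
\end{lem}

\begin{proof}
By Corollary \ref{cor:small}, pointed limits along points with $\rho\to\infty$ are concave. So for any $\Lambda>1$, the numbers $m_k=\sup\{W:\rho\ge\Lambda^k\}$ decrease to zero. By Proposition \ref{prop:W}, $W$ is a subsolution where $\rho>2/\varepsilon_0$.

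We need a standard barrier estimate. Suppose that a subsolution is at most $m$ on $\{|y-x|_\infty\le r,\ t_1\le v\le t_2\}$, and at most $m'\le m$ where $v=t_1$. Then, where $|y-x|_\infty\le r/2$, it is at most
\begin{equation}\label{eq:gauss}
m'+Ce^{-cr^2/(t_2-t_1)}(m-m')\,.
\end{equation}
This follows by comparison with $\sum_i\cosh(\beta(y-x)_i)e^{C\beta^2(v-t_1)}$, for $\beta=cr/(t_2-t_1)$.

Fix $\Lambda$ large. Let $R=\rho(x)\ge\Lambda^k$, where $k$ is large, and put $s=v(x)-v$. Consider
\begin{align*}
D_1&=\{|y-x|_\infty\le cR,\ 0\le s\le\Lambda^{-2}R^2\}\subset U_x\,,\\
D_2&=\{|y-x|_\infty\le\Lambda^4R,\ \Lambda^{-2}R^2\le s\le\Lambda^6R^2\}\,.
\end{align*}
A concave function satisfies $\rho(y)\ge s/|y-x|$. So by compactness $\rho\ge s/(2|y-x|)$ on $D_2$. It follows that $\rho\ge\Lambda^{k-7}$ on $D_1\cup D_2$, and that $\rho\ge\Lambda^{k+1}$ where $s=\Lambda^6R^2$ in $D_2$. Applying \eqref{eq:gauss} on $D_2$ and then on $D_1$ gives
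\[
m_k\le\delta m_{k-7}+(1-\delta)m_{k+1},\qquad\delta=Ce^{-c\Lambda^2}\,.
\]
With $\theta=(2\delta)^{1/7}\le\frac12$, the sequence $\theta^k$ satisfies the reverse inequality. Since $m_k\to0$, the discrete maximum principle bounds $m_k$ by a multiple of $\theta^k$. Finally, $\log\theta/\log\Lambda\to-\infty$ as $\Lambda\to\infty$.
\end{proof}

\subsection*{The concave envelope}

The maximum principle for $w$ is unavailable where $w$ is large. We treat those regions by comparing $v$ with an envelope, which only involves points where $v$ is almost concave.

\begin{prop}\label{prop:env}
If $v\in\U$ satisfies \eqref{eq:low}, then $v$ is concave.
\end{prop}

\begin{proof}
It suffices to treat $\min\{v+\tau,0\}$ for each $\tau>0$. We rename this function $v$. Properties (a)--(d) and Lemma \ref{lem:decay} then hold on $\overline\Omega$, with derivatives taken from within $\Omega$.

Let $\lambda$ be large, and set $\varepsilon=\lambda^{-40}$ and $d=\lambda^{-3}$. Write $v^r(z)$ for the minimum of $v$ over $\overline{B_r(z)}$. By (d), if $v^r(z)<0$, then it is attained at a point $x=z+r\nu(x)$ with $\rho(x)\ge cr$.

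\emph{Step 1: coarse concavity.} By Lemma \ref{lem:decay}, $v^\lambda$ is touched from above at each point by a translate of $v$ with Hessian at most $\varepsilon$, or by the constant $0$. So $v^\lambda-\frac\varepsilon2|\cdot|^2$ is concave.

Let $v_\lambda(y)$ be the maximum of $v^\lambda$ over $\overline{B_\lambda(y)}$. For any convex combination $z=\sum s_iy_i$, averaging the maximizing points gives
\begin{equation}\label{eq:coarse}
v(z)\ge\sum s_iv_\lambda(y_i)-\varepsilon\sum s_i|y_i-z|^2-4\varepsilon\lambda^2\,.
\end{equation}
By (b), $v_\lambda=v$ at points of $\overline\Omega$ where $\rho\ge\lambda/\alpha$.

Moreover, $v_\lambda\ge v-C\lambda^2$ everywhere. This is clear at $y$ if $B_\lambda(y)$ misses $\Omega$. Otherwise, let $y'$ be the nearest point of $\overline\Omega$ to $y$. If $\rho(y')\ge\lambda/\alpha$, then the inscribed ball of radius $\lambda$ at $y'$ contains $y$. If not, then $|Dv|\le C\lambda$ on $B_\lambda(y)$ by (c).

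\emph{Step 2: the envelope.} Define
\[
\hat v(z)=\max\Big\{\sum s_iv(y_i)-2\varepsilon\sum s_i|y_i-z|^2:\ z=\sum s_iy_i\Big\},
\]
where the maximum is over convex combinations. Thus $\hat v-2\varepsilon|\cdot|^2$ is the concave envelope of $v-2\varepsilon|\cdot|^2$. By Step 1, $v\le\hat v\le\min\{0,v+C\lambda^2\}$.

Fix $z$, a maximizing combination with all $s_i>0$, and a supergradient $p$ of $\hat v$ at $z$. Then
\begin{equation}\label{eq:supp}
v(y)\le\hat v(z)+\ip p{y-z}+2\varepsilon|y-z|^2\quad\text{for all }y,
\end{equation}
with equality at each $y_i$. Comparing this with \eqref{eq:coarse} at the midpoints gives $\varepsilon|y_i-y_j|^2\le C\lambda^2$. So the slopes $p_i=p+4\varepsilon(y_i-z)$ satisfy $|p_i-p|\le C\lambda^{-19}$.

If $p_i\ne0$, then $y_i\in\overline\Omega$ and $p_i=\tau_iDv(y_i)$ for some $\tau_i\in(0,1]$. Here $\tau_i=1$ unless $y_i\in\pd\Omega$.

\emph{Step 3: comparison.} For small $\mu>0$, let $z$ maximize
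\[
\Phi=\hat v-\max\{v^d,\,v-\lambda^{-1}\}-\mu|\cdot|^2\,.
\]
We claim that $\Phi(z)\le2\lambda^{-1}$ when $\mu$ is sufficiently small. Letting $\mu\to0$ then gives $\hat v\le v+2\lambda^{-1}$, and letting $\lambda\to\infty$ proves the proposition.

Suppose that $\Phi(z)>2\lambda^{-1}$. Then $z\in\Omega$ and $\mu|z|^2\le C\lambda^2$, so we may assume that $\mu+\mu|z|\le\lambda^{-19}$. Let $x=z+d\nu$ realize $v^d(z)$, where $\nu=\nu(x)$.

\emph{Case 1: $v^d(z)\le v(z)-\lambda^{-1}$.} By (c), $\rho(z)\ge c\lambda^2$, so $x\in U_z$. By (a), both $v$ and $v^d$ decrease at rate at least $c\lambda^2$ when we leave $z$ in the direction $\nu(z)$. As $z$ maximizes $\Phi$, so does $\hat v$.

Hence we may choose $p$ with $|p|\ge c\lambda^2$. Then $\rho(y_i)\ge\lambda/\alpha$, so $v_\lambda(y_i)=v(y_i)$ for every $i$. Now \eqref{eq:coarse} gives $\hat v(z)\le v(z)+4\varepsilon\lambda^2$, and so $\Phi(z)<2\lambda^{-1}$.

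\emph{Case 2: $v^d(z)>v(z)-\lambda^{-1}$.} Then $\rho(z)\le C\lambda^2$ by (a). So $\theta\doteq d/\rho(x)$ satisfies $c\lambda^{-5}\le\theta\le C$. Let $J=\gamma A(x)$, extended by zero on $\nu$, where $\gamma$ is a small constant. The function
\[
\psi(y)=v\Big(y+d\,\frac{\nu+J(y-z)}{|\nu+J(y-z)|}\Big)
\]
touches $v^d$ from above at $z$. It has $D\psi(z)=Dv(x)$ and $|D^2\psi(z)|\le C$. With $\Ah=\Ah(x)$,
\begin{equation}\label{eq:gain}
-D^2\psi(z)|_{\nu^\perp}=\Ah(1+\gamma\theta\Ah)^2-\gamma^2\theta\Ah^2\ge\Ah+\gamma\theta\Ah^2\,.
\end{equation}
Up to a constant, $\psi+\mu|\cdot|^2$ touches $\hat v$ from above at $z$. We take $p$ to be its gradient. Since $\rho(x)\ge cd$, the points $y_i$ are regular, and their normals $\nu_i$ satisfy $|\nu_i-\nu|\le C\lambda^{-16}$.

Put $X_i=\tau_i\Ah(y_i)$. Restricting \eqref{eq:supp} to the level set through $y_i$ shows that $X_i+4\varepsilon\ge0$. Now move each $y_i$ along a geodesic of its level set, with velocity $k_i\in\nu_i^\perp$, and use the moved points as competitors in the definition of $\hat v$. Differentiating twice gives, with $\bar k=\sum s_ik_i$,
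\begin{equation}\label{eq:second}
-D^2\psi(\bar k,\bar k)\le\sum s_i(X_i+4\varepsilon)(k_i,k_i)+2\mu|\bar k|^2\,.
\end{equation}

Identify $\nu_i^\perp$ with $\nu^\perp$ by a rotation within $C\lambda^{-16}$ of the identity, and set
\[
\tilde X_i=X_i+4\varepsilon+\lambda^{-8},\qquad\tilde X=\Big(\sum s_i\tilde X_i^{-1}\Big)^{-1}\,.
\]
Given $k\in\nu^\perp$, take $k_i=\tilde X_i^{-1}\tilde Xk$. Then $|k_i|\le C\lambda^8|k|$, so $|\bar k-k|\le C\lambda^{-8}|k|$. Also $\sum s_i\tilde X_i(k_i,k_i)=\tilde X(k,k)$. Thus \eqref{eq:gain} and \eqref{eq:second} give
\[
\Ah+\gamma\theta\Ah^2-C\lambda^{-8}\le\tilde X\,.
\]
By concavity, $F(\tilde X_i)\le\tau_i+C\lambda^{-8}$. Ellipticity and inverse-concavity therefore give
\[
1+c\lambda^{-5}-C\lambda^{-8}\le F(\tilde X)\le\sum s_iF(\tilde X_i)\le1+C\lambda^{-8}\,.
\]
This is false for large $\lambda$, which proves the claim.
\end{proof}

\subsection*{Passing to large scales}

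\begin{lem}\label{lem:cyl}
Every $v\in\U$ which has a regular point has a blow-down which, outside a solid round cylinder or ball, agrees with the arrival time of a shrinking cylinder or sphere.
\end{lem}

\begin{proof}
By \eqref{eq:exp} and \eqref{eq:Theta}, the bounded function $\bar\Theta=e^{p\Theta}$ satisfies $\D\bar\Theta\le-cQ$. Let $m$ be its supremum over the regular set. Given $\delta>0$, choose $x$ with $\bar\Theta(x)\ge m-\delta$, and take $r\ge\rho(x)$.

By \eqref{eq:evol}, $\D\rho^2\le-c_4$ for some $c_4>0$, and $\D\log\rho<0$. Put $s=v(x)-v$ and
\[
b=\frac{|\cdot-x|^2}{C_1r^2}+1-\frac s{r^2}\,.
\]
If $C_1$ is large, then $\D b^2\ge0$ on $\{0\le s\le r^2\}$. So on the regular part of this set,
\[
\frac{\bar\Theta-m}\delta+\frac{4(\rho^2-c_4s)}{c_4r^2}-b^2+\frac{\rho(x)^2}{r^2}\log\frac\rho{\rho(x)}
\]
is a strict subsolution. It is at least $-2$ at $x$. It tends to $-\infty$ at critical points and, by (c), at infinity. So its maximum is attained at a point $y$ with $s=r^2$, and there
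\[
2+\frac{|y-x|^4}{C_1^2r^4}+\frac{m-\bar\Theta(y)}\delta\le\frac{C\rho(y)^2}{r^2}\,.
\]
With (c), this gives $|y-x|\le Cr$, $\rho(y)\ge cr$ and $\bar\Theta(y)\ge m-C\delta$.

Let $\delta\to0$, and let $r\to\infty$ sufficiently fast. A subsequence of $r^{-2}v(r\,\cdot\,)$ converges to an element of $\U$ on which $\bar\Theta$ attains its supremum at a regular point. By the strong maximum principle, $\cd A=0$ on the regular component of the level set through that point, and on its past.

On this component $\rho$ is constant. It is therefore complete, and hence a round cylinder or sphere. Its past consists of the coaxial cylinders or concentric spheres which fill out its exterior.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii) and Corollary \ref{cor:ancient}]
Call a regular point of $v\in\U$ \emph{bad} if $w\ge\varepsilon_0$ there. We claim that there is a constant $\Lambda$ such that, for every bad point $x$, there is a bad point $y$ with
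\[
\rho(y)\ge2\rho(x)\qquad\text{and}\qquad|y-x|\le\Lambda\rho(x)\,.
\]
If not, we obtain a pointed limit which satisfies \eqref{eq:low} and has $w\ge\varepsilon_0$ at the origin. This contradicts Proposition \ref{prop:env}.

Suppose that some $v\in\U$ has a bad point. Iterating the claim and using (c), we find, for every large $r$, a bad point $z$ with $r\le\rho(z)\le Cr$ and $|z|\le Cr$.

Let $r_j$ be the scales of the blow-down in Lemma \ref{lem:cyl}, and choose such points $z_j$ for $r=Lr_j$. A subsequence of $z_j/r_j$ converges. The limit cannot lie outside the closed solid cylinder or ball, since there the convergence is smooth and $w\le0$. If $L$ is large, it cannot lie inside either, since there (c) bounds $\rho(z_j)/r_j$ independently of $L$.

So there are no bad points. By Corollary \ref{cor:small}, \emph{every element of $\U$ is concave}.

If (iii) failed for some $\varepsilon$, there would be flows with points at which $w>\varepsilon$ and $RF\to\infty$. Rescaling about these points would produce an element of $\U$ with $w\ge\varepsilon$ at the origin, a contradiction. The lower bound for $\kappa_1$ follows from (iii) on letting $|V|\to\infty$, together with $|A|\le CF$ at points of low curvature.

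Finally, an ancient flow as in Corollary \ref{cor:ancient} is noncollapsed by (i), and sweeps out all of space by Lemma \ref{lem:grow}. After translation and scaling, its arrival time, truncated at any time, belongs to $\U$. It is therefore concave when $f$ is inverse-concave.
\end{proof}

\end{document}
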